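\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\co}[2]{[#1\,.\,.\,#2)}
\newcommand{\cc}[2]{[#1\,.\,.\,#2]}

\title{Few Occurrences or Approximate Periodicity:\\ One Short Proof for Mismatches and Edits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate pattern matching asks where a text of length $n$ contains a fragment within
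distance $k$ of a pattern of length $m$. Charalampopoulos, Kociumaka, and Wellnitz [FOCS'20]
proved that such fragments are rare unless the pattern is at distance less than $2k$ from a
string with a period of at most $m/(128k)$. For all other patterns, there are $\Oh(nk/m)$
occurrences under the Hamming distance, and the occurrences under the edit distance start in
$\Oh(nk/m)$ intervals of length $k$.

We give a short, self-contained proof that treats both distances at once. It needs no
classification of patterns, no structure theorem for the periodic case, and no locked
fragments. The thresholds $2k$ and $m/(128k)$ are unchanged. The constant in the occurrence
bound remains $576$ for mismatches and drops from over $600\,000$ to $2880$ for edits.
\end{abstract}

\section{Introduction}

Two overlapping exact occurrences of a pattern $P$ in a text $T$ reveal a period of $P$. Thus,
a pattern without a short period cannot occur often. This paper is about the corresponding
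statement for \emph{approximate} occurrences. Throughout, $P$ has length $m$, the text $T$ has
length $n\ge 1$, and the threshold $k$ is an integer with $1\le k\le m$.

\paragraph*{Occurrences with Mismatches}
Let $\Occ^H_k(P,T)$ be the set of positions $x$ for which the Hamming distance $\delta_H$
between $P$ and $T\co{x}{x+m}$ is at most $k$. For $n=\Oh(m)$, Bringmann, K\"unnemann, and
Wellnitz~\cite{BKW19} showed that this set has $\Oh(k^2)$ elements unless $P$ is within
$\Oh(k)$ mismatches of a string with period $\Oh(m/k)$. Charalampopoulos, Kociumaka, and
Wellnitz~\cite{CKW20} then obtained the asymptotically tight bound.

\begin{mtheorem}[{\cite[Theorem 3.1]{CKW20}}]\label{thm:H}
For all $P$, $T$, and $k$, at least one of the following is true.
\begin{itemize}
\item We have $|\Occ^H_k(P,T)|\le 576\cdot nk/m$.
\item Some primitive string $Q$ with $|Q|\le m/(128k)$ satisfies
      $\delta_H(P,Q^\infty\co{0}{m})<2k$.
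\end{itemize}
\end{mtheorem}

\paragraph*{Occurrences with Edits}
Let $\Occ^E_k(P,T)$ be the set of positions $x$ for which the edit distance $\delta_E$ between
$P$ and some fragment $T\co{x}{y}$ is at most $k$. Spare edits can move the start of an
occurrence, so here one counts the intervals $\co{jk}{(j+1)k}$ that contain a starting
position.

\begin{mtheorem}[{Compare \cite[Theorem 5.1]{CKW20}}]\label{thm:E}
For all $P$, $T$, and $k$, at least one of the following is true.
\begin{itemize}
\item We have $|\{\floor{x/k} : x\in\Occ^E_k(P,T)\}|\le 2880\cdot nk/m$.
\item Some primitive string $Q$ with $|Q|\le m/(128k)$ satisfies
      $\delta_E(P,Q^\infty\co{0}{j})<2k$ for some $j$.
\end{itemize}
\end{mtheorem}

In \cite{CKW20}, the constant in place of $2880$ exceeds $600\,000$.

This dichotomy is the main structural result of \cite{CKW20}. It is used, for instance, to
bound the communication complexity of pattern matching with edits~\cite{KNW26}. The case
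analysis in its proof reappears in the subsequent algorithms for the edit distance and its
weighted version~\cite{CKW22,CKW25}, including the recent
$\tilde\Oh(n+k^3\cdot n/m)$-time algorithm of Kociumaka~\cite{Koc26}. We are not aware of a
proof that is simpler than the original one.

We derive both theorems from a single elementary argument that relies on no outside results.
Our subject is the dichotomy only. We do not reprove the algorithms of \cite{CKW20} or its
separate description of the occurrences of approximately periodic patterns.

\subsection*{Technical Overview}

\paragraph*{The Earlier Proofs}
Bringmann et al.~\cite{BKW19} cut $P$ into $\Theta(k)$ blocks, some of which every occurrence
must match exactly. They extend the period of each block until it disagrees with $P$ often
enough. Most of these deviations must then be aligned with deviations in the text, which
limits the number of occurrences.

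The proof in \cite{CKW20} stops such an extension as soon as the number of deviations is
proportional to the length covered; the result is called a \emph{repetitive region}. A scan of
$P$ yields many aperiodic \emph{breaks}, or repetitive regions of large total length, or an
approximate period of all of $P$. Each outcome has its own counting argument. The last two
rest on a theorem for the periodic case, which aligns the relevant part of $T$ with a periodic
string and locates the occurrences modulo the period. The proof is then repeated for edits.
There, the periodic case also requires synchronization lemmas and \emph{locked fragments}, a
notion going back to Cole and Hariharan~\cite{CH02}. These are constructed by a process with
four merging rules, analyzed through several invariants \cite[Lemma 5.6]{CKW20}.

\paragraph*{Our Proof}
We keep two ideas from these works: growing a region until its deviations exceed a
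proportional budget, and charging deviations in the pattern to deviations in the text. Three
changes make the rest unnecessary.

First, \emph{one region suffices} if we choose it after looking at the occurrences. By
averaging, some block $B$ has the following property for half of the occurrences: for every
$t\le k$, they make fewer than $t$ errors on the $t$ blocks starting with $B$
(Lemma~\ref{lem:anchor}). This is a ballot-type argument in the spirit of the cycle
lemma~\cite{DM47}; in approximate matching, a condition of this kind underlies the suffix
filters of K\"arkk\"ainen and Na~\cite{KN07}. If the period $q$ of $B$ is large, we are done.
Otherwise, we grow $B$ into a region $R$ that is at some distance $2h$ from having period $q$,
while those occurrences make at most $h$ errors on it.

Second, \emph{a cutting lemma replaces locked fragments}. We work with the distance
$\Delta_q(S)$ from $S$ to the set of all strings with period $q$, so there are no rotations to
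track. Any string longer than $(2\Delta_q(S)+1)q$ can be cut in two without losing any of this
distance (Lemma~\ref{lem:cut}). Hence, short pieces of $R$ account for all of $\Delta_q(R)$.

Third, \emph{the text is never aligned with a periodic string as a whole}. Each of the chosen
occurrences maps the pieces of $R$ to fragments of $T$ whose $\Delta_q$-values sum to at least
$h$. Since the pieces are short, their images under different occurrences rarely overlap, and
the superadditivity of $\Delta_q$ bounds the number of occurrences (Lemma~\ref{lem:count}).

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Strings}
We write $\cc{i}{j}=\{i,\dots,j\}$ and $\co{i}{j}=\{i,\dots,j-1\}$. Strings are indexed from
zero. A \emph{fragment} $S\co{i}{j}$ is the string $S[i]\cdots S[j-1]$ together with its
location in $S$; containment and disjointness of fragments refer to these locations.

An integer $q\ge1$ is a \emph{period} of $S$ if any two positions of $S$ at distance $q$ carry
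the same character. In particular, all strings of length at most $q$ have period $q$. The
least period of $S$ is $\per(S)$. Two distinct exact occurrences of $S$ in a text start at
least $\per(S)$ positions apart, because their offset is a period of $S$. We write $Q^\infty$
for $QQQ\cdots$. A non-empty string is \emph{primitive} if it is not a power of a shorter
string; every non-empty string is a power of a primitive one.

\paragraph*{The Two Distances}
The edit distance $\delta_E(U,V)$ is the least number of \emph{errors} (substitutions,
insertions, and deletions) in an alignment of $U$ with $V$. The Hamming distance
$\delta_H(U,V)$ permits substitutions only and is infinite if $|U|\ne|V|$. From now on, we fix
\[
  (\delta,s)=(\delta_H,0)\qquad\text{or}\qquad(\delta,s)=(\delta_E,k),
\]
and we write $\Occ_k(P,T)$ for the corresponding set of starting positions. The \emph{slack}
$s$ bounds the number of insertions and deletions in an occurrence. Both distances satisfy the
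triangle inequality, the bound $\bigl||U|-|V|\bigr|\le\delta(U,V)$, and
\begin{equation}\label{eq:split}
  \delta(U_1U_2,V)=\min_{V=V_1V_2}\bigl(\delta(U_1,V_1)+\delta(U_2,V_2)\bigr),
\end{equation}
which expresses that alignments can be split and concatenated.

\paragraph*{Occurrences and Images}
For each $x\in\Occ_k(P,T)$, fix an alignment of $P$ with a fragment $T\co{x}{y}$ that has at
most $k$ errors. Put $a_x(0)=x$ and $a_x(m)=y$. For $0<j<m$, cut the alignment just after it
consumes $P[j-1]$, and let $a_x(j)$ be the position of this cut in $T$. Then
\begin{equation}\label{eq:drift}
  |a_x(j)-(x+j)|\le s\qquad\text{for all }j\in\cc{0}{m}.
\end{equation}
The \emph{image} of a fragment $F=P\co{i}{j}$ is $F^x=T\co{a_x(i)}{a_x(j)}$. Its \emph{cost}
$c_x(F)$ is the number of errors between the two cuts. Thus, $\delta(F,F^x)\le c_x(F)$, costs
add up over consecutive fragments, and $c_x(P)\le k$.

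We call a subset of $\Occ_k(P,T)$ \emph{spread} if any two of its elements differ by more than
$4s$. Under the Hamming distance, every subset is spread.

\begin{lemma}\label{lem:gaps}
Let $x_1<\dots<x_N$ form a spread set, let $B$ be a non-empty fragment of $P$ with
$c_{x_i}(B)=0$ for all $i$, and let $q=\per(B)$. Then $N\le n/q$, and
$x_j-x_i\ge(j-i)q-2s$ whenever $i<j$.
\end{lemma}
\begin{proof}
Let $B$ start at position $b$ of $P$. It occurs exactly at each position $p_i=a_{x_i}(b)$
of~$T$. By \eqref{eq:drift}, the differences $p_j-p_i$ and $x_j-x_i$ are within $2s$ of each
other. Hence $p_1<\dots<p_N$, and therefore $p_{i+1}-p_i\ge q$. This gives the second bound.
The first holds because the length-$q$ prefixes of the $N$ images of $B$ are disjoint.
\end{proof}

\section{The Distance to a Period}\label{sec:dist}

In this section, we show that the distance of a string from having period $q$ is witnessed by
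short fragments.

\begin{definition}
For a string $S$ and an integer $q\ge1$, let
$\Delta_q(S)=\min\{\delta(S,Z): Z\text{ has period }q\}$.
\end{definition}

\begin{lemma}\label{lem:basic}
The function $\Delta_q$ has the following properties.
\begin{enumerate}
\item[(a)] Any two strings satisfy $|\Delta_q(U)-\Delta_q(V)|\le\delta(U,V)$.
\item[(b)] Disjoint fragments $S_1,\dots,S_t$ of $S$ satisfy
           $\sum_i\Delta_q(S_i)\le\Delta_q(S)$.
\item[(c)] Adding a character at either end of $S$ increases $\Delta_q(S)$ by at most one.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the triangle inequality. Now let $Z$ be a string with period $q$ closest
to $S$. By \eqref{eq:split}, it has fragments $Z_i$ with
$\sum_i\delta(S_i,Z_i)\le\delta(S,Z)$. They all have period $q$, which gives (b). For (c),
extend $Z$ at the same end by a character that preserves the period.
\end{proof}

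The next lemma takes over the role of \cite[Lemma 5.6]{CKW20}. As in \cite[Lemma 5.3]{CKW20},
two alignments meet at a length-$q$ fragment on which neither makes an error. We find this
fragment from the values of $\Delta_q$ on prefixes and suffixes.

\begin{lemma}[Cutting lemma]\label{lem:cut}
Every string $S$ has a partition $S=L_1\cdots L_t$ such that
\[
  \sum_{i=1}^t\Delta_q(L_i)=\Delta_q(S)
  \qquad\text{and}\qquad
  |L_i|\le(2\Delta_q(L_i)+1)\,q\quad\text{for all }i.
\]
\end{lemma}
\begin{proof}
Let $e=\Delta_q(S)$. If $|S|\le(2e+1)q$, a single part suffices. Otherwise, by induction on
$|S|$, it is enough to cut $S$ into two non-empty parts whose $\Delta_q$-values sum to $e$.

Divide the first $(2e+1)q$ characters of $S$ into $2e+1$ fragments of length $q$. For each such
fragment $V$, write $S=UVW$ and consider the two differences
\[
  \Delta_q(UV)-\Delta_q(U)\qquad\text{and}\qquad\Delta_q(VW)-\Delta_q(W).
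\]
By Lemma~\ref{lem:basic}(b), both are non-negative integers. Summed over all $V$, each of them
telescopes to at most $e$. Hence, we can fix a fragment $V$ for which both are zero.

Take a string with period $q$ closest to $UV$. By \eqref{eq:split}, we can write it as $U'V'$
so that
\[
  \delta(U,U')+\delta(V,V')=\Delta_q(UV)=\Delta_q(U)\le\delta(U,U').
\]
This forces $V'=V$. So $U'V$ has period $q$, and $\delta(U,U')=\Delta_q(UV)$. Symmetrically,
there is a string $W'$ such that $VW'$ has period $q$ and $\delta(W,W')=\Delta_q(W)$.

Since $|V|=q$, two positions of $U'VW'$ at distance $q$ lie both in $U'V$ or both in $VW'$.
Thus, $U'VW'$ has period $q$, and
\[
  e\le\delta(UVW,U'VW')\le\Delta_q(UV)+\Delta_q(W)\le e,
\]
where the last step is Lemma~\ref{lem:basic}(b). Finally, $W$ is non-empty because
$|S|>(2e+1)q$. So $UV$ and $W$ are the required parts.
\end{proof}

\section{Structure of Approximate Occurrences under Both Distances}\label{sec:main}

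In this section, we prove the following common form of Main Theorems~\ref{thm:H}
and~\ref{thm:E}.

\begin{theorem}\label{thm:main}
Suppose that $\Delta_q(P)\ge2k$ for every positive integer $q\le m/(128k)$. Then every spread
set $X\subseteq\Occ_k(P,T)$ satisfies $|X|\le576\cdot nk/m$.
\end{theorem}

\subsection{Counting Occurrences with a Single Region}

We begin with occurrences whose cost on a region $R$ is at most half of $\Delta_q(R)$.

\begin{lemma}\label{lem:count}
Let $B$ and $R$ be non-empty fragments of $P$, let $q=\per(B)$, and suppose that
$\Delta_q(R)=2h$ for an integer $h$ with $1\le h<|R|$. Let $Y$ be a spread set such that
$c_x(B)=0$ and $c_x(R)\le h$ for all $x\in Y$. Then $|Y|\le 72h\cdot n/(|R|-h)$.
\end{lemma}
\begin{proof}
Put $\rho=|R|-h$. For $x\in Y$, the image $R^x$ has length at least $\rho$, so it contains one
of the $\floor{n/\rho}$ positions $\rho-1,2\rho-1,\dots$ of $T$. Fix such a position $z$, and
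let $x_1<\dots<x_N$ be the elements $x\in Y$ for which $R^x$ contains $z$. It suffices to show
that $N\le72h$.

\begin{claim}\label{cl:disjoint}
If $G_1,\dots,G_t$ are disjoint fragments of $T$, each contained in one of
$R^{x_1},\dots,R^{x_N}$, then $\sum_j\Delta_q(G_j)\le9h$.
\end{claim}
\begin{claimproof}
By Lemma~\ref{lem:basic}(a), we have $\Delta_q(R^{x_i})\le 2h+h$ for all $i$. The fragments
$G_j$ entirely to the left of $z$ all lie in the image $R^{x_i}$ that starts first. Those
entirely to the right of $z$ all lie in the image that ends last. At most one fragment contains
$z$, and it also lies in an image. By Lemma~\ref{lem:basic}(b), each of the three groups
contributes at most $3h$.
\end{claimproof}

\begin{claim}\label{cl:piece}
If $e\ge1$ is an integer and $L$ is a fragment of $R$ with $|L|\le3eq$, then
$\sum_{i=1}^N\Delta_q(L^{x_i})\le36eh$.
\end{claim}
\begin{claimproof}
Let $j\ge i+4e$. By Lemma~\ref{lem:gaps} and since $Y$ is spread,
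\[
  x_j-x_i=(x_{i+3e}-x_i)+(x_j-x_{i+3e})\ge(3eq-2s)+4s\ge|L|+2s.
\]
By \eqref{eq:drift}, the images $L^{x_i}$ and $L^{x_j}$ are therefore disjoint. Now apply
Claim~\ref{cl:disjoint} to each of the $4e$ residue classes of indices modulo $4e$.
\end{claimproof}

Partition $R$ using Lemma~\ref{lem:cut}, and let $\mathcal L$ consist of the parts $L$ with
$\Delta_q(L)\ge1$. Their $\Delta_q$-values sum to $2h$, and each satisfies
$|L|\le3\Delta_q(L)\,q$. For every $i$, Lemma~\ref{lem:basic}(a) gives
\[
  \sum_{L\in\mathcal L}\Delta_q(L^{x_i})
  \ge\sum_{L\in\mathcal L}\bigl(\Delta_q(L)-c_{x_i}(L)\bigr)
  \ge 2h-c_{x_i}(R)\ge h.
\]
We sum over $i$ and use Claim~\ref{cl:piece} with $e=\Delta_q(L)$ to obtain
\begin{equation}\label{eq:double}
  Nh\le\sum_{L\in\mathcal L}\sum_{i=1}^N\Delta_q(L^{x_i})
  \le36h\sum_{L\in\mathcal L}\Delta_q(L)=72h^2.
\end{equation}
Hence $N\le72h$, as required.
\end{proof}

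\subsection{Finding the Region}

Assume that $m\ge3k$. Let $\ell=\floor{m/(3k)}$, and define the \emph{blocks}
$B_i=P\co{i\ell}{(i+1)\ell}$ for $i\in\co{0}{3k}$. We call an index $i\in\co{0}{2k}$
\emph{good} for $x\in\Occ_k(P,T)$ if
\[
  c_x(B_iB_{i+1}\cdots B_{i+t-1})<t\qquad\text{for all }t\in\cc{1}{k},
\]
and \emph{bad} for $x$ otherwise. Taking $t=1$ shows that $c_x(B_i)=0$ if $i$ is good for $x$.

\begin{lemma}\label{lem:anchor}
For every $X\subseteq\Occ_k(P,T)$, some index is good for at least half of the elements of~$X$.
\end{lemma}
\begin{proof}
Fix $x\in X$ and cover its bad indices greedily: take the smallest uncovered bad index $i$,
choose $t\in\cc{1}{k}$ with $c_x(B_i\cdots B_{i+t-1})\ge t$, cover $\co{i}{i+t}$, and repeat.
The resulting runs of blocks are disjoint, and each costs at least its number of blocks. Since
$c_x(P)\le k$, at most $k$ of the $2k$ indices are bad for $x$. The lemma follows by averaging.
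\end{proof}

We now combine Lemmas~\ref{lem:count} and~\ref{lem:anchor}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m<24k$, then $|X|\le n+1\le2n<48\cdot nk/m$. So assume that $m\ge24k$, which gives
$\ell-1\ge m/(3k)-2\ge m/(4k)$.

By Lemma~\ref{lem:anchor}, some index $i$ is good for all elements of a set $Y\subseteq X$ with
$|Y|\ge|X|/2$. We show that $|Y|\le288\cdot nk/m$. Let $B=B_i$ and $q=\per(B)$. If
$q>m/(128k)$, then Lemma~\ref{lem:gaps} yields $|Y|\le n/q<128\cdot nk/m$. We may thus assume
that $q\le m/(128k)$, so that $\Delta_q(P)\ge2k$.

Starting from $R=B$, grow a fragment $R$ one character at a time: first to the right until it
reaches the end of $P$, and then to the left until $R=P$. Define its \emph{budget} as
\[
  \kappa(R)=\min\{k,\floor{|R|/\ell}\}\ge1.
\]
At every step, we have $c_x(R)\le\kappa(R)$ for all $x\in Y$. This is clear if $\kappa(R)=k$.
If $\kappa(R)=t<k$, then $R$ is a prefix of $B_i\cdots B_{i+t}$, whose cost is less than $t+1$
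because $i$ is good for $x$.

Stop at the first $R$ with $\Delta_q(R)\ge2\kappa(R)$, and put $h=\kappa(R)$. Such a fragment
exists because $\Delta_q(P)\ge2k$, and it is not $B$ because $\Delta_q(B)=0$. Its predecessor
$R'$ satisfies $\Delta_q(R')<2\kappa(R')\le2h$, so Lemma~\ref{lem:basic}(c) shows that
$\Delta_q(R)=2h$. Moreover, $|R|-h\ge h(\ell-1)\ge hm/(4k)$. By Lemma~\ref{lem:count},
\[
  |Y|\le\frac{72h\cdot n}{hm/(4k)}=288\cdot nk/m.\qedhere
\]
\end{proof}

\subsection{Deriving the Main Theorems}

\begin{proof}[Proof of Main Theorems~\ref{thm:H} and~\ref{thm:E}]
Suppose first that $\delta(P,Z)<2k$ for some string $Z$ with a period $q\le m/(128k)$. Then
$|Z|>m-2k\ge q$. Write $Z\co{0}{q}$ as a power of a primitive string $Q$. We have $|Q|\le q$,
and $Z$ is a prefix of $Q^\infty$, of length $m$ if $\delta=\delta_H$. This is the second
alternative of the respective theorem.

Otherwise, Theorem~\ref{thm:main} applies. For the Hamming distance, the whole set
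$\Occ^H_k(P,T)$ is spread, which proves Main Theorem~\ref{thm:H}. For the edit distance, pick
one element of $\Occ^E_k(P,T)$ from each interval $\co{jk}{(j+1)k}$ that contains one, and
group the picked elements by $j\bmod5$. Two elements of the same group differ by more than
$4k$, so each group is spread. Hence, there are at most $5\cdot576\cdot nk/m=2880\cdot nk/m$
such intervals.
\end{proof}

\begin{remark}
For any $0<\varepsilon\le1$, the threshold $2k$ can be lowered to $(1+\varepsilon)k$ in both
theorems, with the constants $288(1+1/\varepsilon)$ and $1440(1+1/\varepsilon)$, respectively.
To see this, stop at the first $R$ with $\Delta_q(R)\ge(1+\varepsilon)\kappa(R)$. Then
$h=\kappa(R)$ and $d=\Delta_q(R)$ satisfy $d=\lceil(1+\varepsilon)h\rceil\le2h$.
Claims~\ref{cl:disjoint} and~\ref{cl:piece} remain valid, and \eqref{eq:double} becomes
$N(d-h)\le36hd$. This gives $N\le36(1+1/\varepsilon)h$, and the rest of the proof is the same.
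\end{remark}

\end{document}
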